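\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathscr{T}}

\setlist[enumerate]{leftmargin=20pt,itemsep=0pt,topsep=0pt}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\setlist[enumerate,2]{label=\textup{(\alph*)}}

\title{\bf\Large Almost sure convergence of random continued fractions and of random walks that fix a point at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly when a continued fraction with independent, identically distributed complex coefficients converges. It diverges almost surely for three explicit families of distributions, and it converges almost surely for all others. No integrability is assumed.

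The theory of irreducible random matrix products does not apply when the M\"obius transformations of the continued fraction share a fixed point. To deal with that case we prove that every random walk generating a focal group of isometries of a proper Gromov hyperbolic space converges almost surely to the boundary, whatever its drift and with no moment condition.
\end{abstract}

\section{Introduction}

A continued fraction
\[
\mathbf{K}(a_n|b_n)=\cfrac{a_1}{b_1+\cfrac{a_2}{b_2+\cfrac{a_3}{b_3+\dotsb}}}
\]
with constant complex coefficients $a_n=a\neq0$ and $b_n=b$ converges unless $-b^2/a$ lies in $[0,4)$. Suppose instead that the pairs $(a_n,b_n)$ are drawn independently from a fixed distribution. Randomness usually brings about convergence, but not always: if a coin decides between $(1,0)$ and $(1,3)$, then the continued fraction converges almost surely, whereas if it decides between $(1,0)$ and $(-1,3)$, then the continued fraction diverges almost surely. In this paper we decide the question for every distribution. The main step is a boundary convergence theorem for random walks on groups that fix a point at infinity.

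Lorentzen \cite{Lo2015,Lo2016}, building on work of Furstenberg \cite{Fu1963} and of Ambroladze and Wallin \cite{AmWa2000}, proved almost sure convergence under logarithmic moment and nondegeneracy conditions. For strongly irreducible, proximal random matrix products no moment condition is needed; see Guivarc'h and Raugi \cite{GuRa1985} and, for exponential rates at every starting point, P\'eneau \cite{Pe2024}. Likewise, random walks on hyperbolic spaces converge to the boundary without any moment condition when there are two loxodromic isometries with disjoint fixed points \cite{Wo1993,MaTi2018}. The picture is different when there is a common fixed point. Convergence was proved under moment conditions by Cartwright, Kaimanovich and Woess \cite{CaKaWo1994} for the affine group of a tree, and the delicate case of zero drift was treated, again under moment conditions, by Brofferio for the real line \cite{Br2003} and for trees \cite{Br2004}. Related recent work in Euclidean space can be found in \cite{AoBrPe2026,AoMa2026}. For arbitrary random affine maps of the real line, Goldie and Maller \cite{GoMa2000} found when there is a finite limit, and proved escape to infinity in probability otherwise. Our results give almost sure convergence, in all these geometries, with no moment condition at all.

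Throughout, $(a,b),(a_1,b_1),(a_2,b_2),\dotsc$ are independent, identically distributed pairs of complex random variables with $a\neq0$. The two members of a pair may depend on each other. Let
\[
s_n(z)=\frac{a_n}{b_n+z}\quad\text{and}\quad S_n=s_1\circ s_2\circ\dots\circ s_n.
\]
We say that $\mathbf{K}(a_n|b_n)$ \emph{converges} if the sequence $S_n(0)$ has a limit in the Riemann sphere $\CC_\infty$. Note that $S_n(\infty)=S_{n-1}(0)$.

Our criterion is as follows.

\begin{theorem}\label{thm1}
Consider the random continued fraction $\mathbf{K}(a_n|b_n)$.
\begin{enumerate}
\item It diverges almost surely in each of the following cases.
\begin{enumerate}
\item Almost surely $b=0$.
\item There are constants $\zeta\in\CC\setminus\{0\}$ and $c\geq1$ such that almost surely
\[
|b+\zeta|=|\zeta|\quad\text{and}\quad a=c\,\zeta(b+\zeta),
\]
and $(a,b)$ is not almost surely equal to $(-\zeta^2,-2\zeta)$.
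\item The pair $(a,b)$ takes just two values, of the form $(\alpha,0)$ and $(-\alpha,\beta)$, each with positive probability.
\end{enumerate}
\item It converges almost surely in every other case.
\end{enumerate}
\end{theorem}

In case (b) each of $a$ and $b$ determines the other, and in case (c) the variable $a$ is not constant and $b$ takes the value $0$. So the criterion has the following consequence for the two classical forms of continued fraction.

\begin{theorem}\label{thm2}
If $a$ is not almost surely constant, then $\mathbf{K}(a_n|1)$ converges almost surely. If $b$ is not almost surely constant, then $\mathbf{K}(1|b_n)$ converges almost surely.
\end{theorem}

The two coin-tossing examples above come from Theorem~\ref{thm2} and from case (c). For some further examples, suppose that $a=b+1$, so that every $s_n$ fixes $1$. With $A_n=-a_n$, one finds that
\[
\frac{1}{1-S_n(0)}=1+A_1+A_1A_2+\dots+A_1A_2\dotsb A_n.
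\]
If $a$ takes the values $i$ and $-i$, then these sums describe a walk that turns through a right angle at every step. This is case (b) with $\zeta=c=1$, so the continued fraction diverges. If $a$ takes the values $2$ and $\tfrac12$ with equal probability, then the terms of the series alternate in sign and their moduli oscillate between $0$ and $\infty$. Nonetheless, the sums tend to $\infty$ and the continued fraction converges to $1$. The same is true whenever the random walk $\log|a_1a_2\dotsb a_n|$ oscillates, however heavy its tails.

M\"obius transformations are isometries of hyperbolic three-space, and the last example is an instance of a general geometric fact. A group of isometries of a Gromov hyperbolic space $X$ is called \emph{focal} if it contains a loxodromic element and fixes exactly one point of the boundary $\partial X$. Examples include the affine groups of local fields and of regular trees, and the group of similarities of $\mathbb{R}^d$. Given a probability measure $\mu$ on a group of transformations, we write $g_1,g_2,\dotsc$ for independent elements with law $\mu$, and $G_n=g_1\circ g_2\circ\dots\circ g_n$, with $G_0$ the identity.

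\begin{theorem}\label{thm3}
Let $X$ be a proper geodesic Gromov hyperbolic space, let $o\in X$, and let $\mu$ be a Borel probability measure on the isometry group of $X$. If the closed group generated by the support of $\mu$ is focal, then $G_n(o)$ converges almost surely to a point of $\partial X$.
\end{theorem}

A group with at least three limit points either is focal or contains two loxodromic elements with disjoint fixed points (see \cite[Section~3]{CaCoMoTe2015}). Theorem~\ref{thm3} therefore supplies, for proper spaces, the case missing from the theorem of Maher and Tiozzo \cite{MaTi2018}: a random walk that generates a countable group with at least three limit points always converges to the boundary. Recurrent walks on cyclic groups show that one or two limit points are not enough.

Both Theorem~\ref{thm1} and Theorem~\ref{thm3} rest on a statement about metric spaces. Let $(Y,\rho)$ be a proper metric space, so closed balls are compact. A \emph{similarity} of $Y$ is a bijection $g$ that multiplies all distances by a constant $r(g)>0$. We give the group of similarities the topology of locally uniform convergence, and we say that a sequence in $Y$ tends to $\infty$ if it eventually leaves every ball.

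\begin{theorem}\label{thm4}
Let $\mu$ be a Borel probability measure on the similarities of a proper metric space $Y$. Suppose that $r(g_1)$ is not almost surely $1$, and that no point of $Y$ is almost surely fixed by $g_1$. Then there is a random point $\xi$ of $Y\cup\{\infty\}$ such that, for each $y\in Y$, almost surely $G_n(y)\to\xi$. Furthermore, $\xi=\infty$ almost surely unless $r(G_n)\to0$ almost surely.
\end{theorem}

The difficulty is that one large step might undo all the progress made before it. We overcome this by observing the walk only at sparse random times. A step of the observed walk that is long enough to reach a given ball then nearly always overshoots it by a wide margin, and each overshoot gives a chance to hide the ball among twice as many equally likely positions. This bookkeeping is in the spirit of Gou\"ezel's pivotal times \cite{Go2022}, although the Schottky sets on which his method depends do not exist in a focal group.

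\section{Compositions of random similarities}

We begin with Theorem~\ref{thm4}, whose hypotheses are in force throughout this section. Fix $y\in Y$, and write $R_n=r(G_n)$ and $\ell(g)=\rho(g(y),y)$. The random walk $\log R_n$ is not identically zero, so either $R_n\to0$ almost surely or $\limsup R_n=\infty$ almost surely.

The following standard observation is needed here and again in Section~\ref{sec4}.

\begin{lemma}\label{lem1}
Let $E_0,E_1,\dotsc$ be events adapted to a filtration $(\mathscr{F}_n)$. Suppose there are $k\geq1$ and $\delta>0$ such that, on $E_n$, the conditional probability given $\mathscr{F}_n$ that no $E_m$ with $m\geq n+k$ occurs is at least $\delta$. Then the number $N$ of events that occur satisfies $\EE N\leq k/\delta$.
\end{lemma}
\begin{proof}
Conditioning at the time of the $(ik+1)$th occurrence gives $\PP(N>(i+1)k)\leq(1-\delta)\PP(N>ik)$. Hence $\EE N\leq k\sum_{i\geq0}\PP(N>ik)\leq k/\delta$.
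\end{proof}

This is enough to deal with the contracting case.

\begin{lemma}\label{lem2}
If $R_n\to0$ almost surely, then $G_n(y)$ converges almost surely in $Y\cup\{\infty\}$.
\end{lemma}
\begin{proof}
Let $d_n=\rho(G_n(y),G_{n-1}(y))=R_{n-1}\ell(g_n)$, and put
\[
M_n=\max\{1,d_1,\dots,d_n\}\quad\text{and}\quad U_n=M_n/R_n.
\]
Choose $k$ such that, with probability at least $\tfrac12$, we have $R_m<\tfrac12$ for all $m\geq k$. Since $U_{n+m}\geq U_nR_n/R_{n+m}$, Lemma~\ref{lem1} shows that the expected number of visits of $U_n$ to any interval $[2^j,2^{j+1})$ is at most $2k$. Let $\phi(t)=\min\{t,1/t\}$, with $\phi(0)=0$. Summing over these intervals gives $\sum_n\EE\,\phi(t/U_{n-1})\leq10k$ for every $t\geq0$. Now $d_n/M_{n-1}=\ell(g_n)/U_{n-1}$, and $\ell(g_n)$ is independent of $U_{n-1}$. Integrating with respect to the law of $\ell(g_1)$, we see that almost surely
\[
\sum_n\phi(d_n/M_{n-1})<\infty.
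\]

If $M_n$ is bounded, by $M$ say, then $\phi(d_n/M_{n-1})\geq d_n/M^2$. Hence $\sum d_n<\infty$, and $G_n(y)$ converges in $Y$.

If $M_n\to\infty$, then choose $N$ such that the terms of the series with $n>N$ have sum at most $\tfrac1{10}$. Call $m>N$ a record if $d_m>M_{m-1}$, in which case $d_m\geq10M_{m-1}$. For large $n$ we have $M_n=d_m$, where $m$ is the last record up to $n$. The steps at earlier records have total length at most $M_n/9$, and the remaining steps between times $N$ and $n$ have total length at most $M_n/10$. Therefore $\rho(G_n(y),G_N(y))\geq M_n/2$, and $G_n(y)\to\infty$.
\end{proof}

In the next three lemmas we assume that $\limsup R_n=\infty$ almost surely. The first of them says that every point has a definite chance of being moved a definite distance. We write $|x|=\max\{1,\rho(x,y)\}$.

\begin{lemma}\label{lem3}
There are constants $C\geq1$ and $c_0>0$ such that, for each $x\in Y$, the set $H_x$ of similarities $h$ with
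\[
1/C\leq r(h)\leq C,\qquad \ell(h^{-1})\leq C\qquad\text{and}\qquad\rho(h^{-1}(x),x)\geq|x|/C
\]
satisfies $\mu(H_x)\geq c_0$.
\end{lemma}
\begin{proof}
All three conditions become weaker as $C$ increases. Choose $C_0\geq1$ such that the maps $h$ that satisfy the first two conditions with $C=C_0$, and also $|r(h)^{-1}-1|\geq2/C_0$, form a set of positive measure. For these maps, and for $\rho(x,y)\geq C_0^2$, we have
\[
\rho(h^{-1}(x),x)\geq|r(h)^{-1}-1|\,\rho(x,y)-\ell(h^{-1})\geq|x|/C_0.
\]
Now let $x_0$ lie in the compact ball $B$ with centre $y$ and radius $C_0^2$. Since $x_0$ is not almost surely fixed, there is a constant $C_1$ and a set of maps $h$ of positive measure that satisfy the first two conditions with $C=C_1$, and also $\rho(h^{-1}(x_0),x_0)\geq2C_0^2/C_1$. Their inverses are $C_1$-Lipschitz, so they satisfy the third condition with $C=C_1$ for all $x$ in a neighbourhood of $x_0$ in $B$. Finitely many such neighbourhoods cover $B$.
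\end{proof}

For $0<p\leq\tfrac12$, let $T$ be independent of $g_1,g_2,\dotsc$, with $\PP(T=n)=p(1-p)^n$ for $n=0,1,\dotsc$. We denote the law of $G_T$ by $\gamma_p$. Then
\begin{equation}\label{eq1}
\gamma_p=p\,\delta_{\mathrm{id}}+(1-p)\,\mu*\gamma_p.
\end{equation}

\begin{lemma}\label{lem4}
As $p\to0$, the point $G_T(y)$ tends to $\infty$ in probability. Furthermore, given $\Lambda\geq4$ and $\varepsilon>0$, we can choose $p$ such that, for every $u>0$,
\begin{equation}\label{eq2}
\int_{\{\ell<v\}}\min\{1,\ell/u\}\,d\gamma_p\leq\varepsilon\,\gamma_p(\ell\geq v),\qquad\text{where }v=\Lambda\max\{1,u\}.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the first assertion is false. Then, along some sequence $p\to0$, the laws of $G_T(y)$ converge vaguely to a nonzero finite measure $\nu$. If $\psi$ is continuous with compact support, then so is $\psi\circ g$ for each similarity $g$, so \eqref{eq1} and dominated convergence give $\nu=\mu*\nu$. Normalise $\nu$ to have mass $1$. For any ball $B$, the sequence $\nu(G_n^{-1}(B))$ is a bounded martingale. Stopping it when $R_n$ first exceeds a large constant, we see that $\nu(B)$ is an average of measures of balls that are as small as we please. Hence there are arbitrarily small balls of measure arbitrarily close to $1$, and $\nu$ is concentrated at one point. That point is almost surely fixed by $g_1$, which is a contradiction.

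Next let $t(u)=\gamma_p(\ell\geq u)$ and $0<\delta<\tfrac12$. We claim that, for sufficiently small $p$,
\begin{equation}\label{eq3}
t(\Lambda)\geq1-\delta\qquad\text{and}\qquad t(\Lambda u)\geq(1-\delta)\,t(u)\quad\text{for all }u>0.
\end{equation}
Let $\tau$ be the first time that $R_n\geq2\Lambda$. Choose $N$ and $u_0\geq1$ such that the event $E=\{\tau\leq N,\ \ell(G_\tau)\leq u_0\}$ has probability at least $1-\delta/2$. Take $p$ so small that $(1-p)^N\geq1-\delta/2$ and $t(\Lambda u_0)\geq1-\delta$. The latter inequality gives all of \eqref{eq3} except the cases $u>u_0$. The event $E\cap\{T\geq\tau\}$ has probability at least $1-\delta$, and conditionally on this event we have $G_T=G_\tau\circ f$, where $f$ has law $\gamma_p$. If $\ell(f)\geq u>u_0$, then $\ell(G_T)\geq2\Lambda u-u_0\geq\Lambda u$. This proves the claim.

For $u\leq1$, the left-hand side of \eqref{eq2} is at most $\delta$, which is at most $2\delta\,t(v)$. For $u>1$, we divide $(0,v)$ into the intervals $[v\Lambda^{-j-1},v\Lambda^{-j})$ and use \eqref{eq3} to bound the left-hand side by
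\[
t(v)\sum_{j=0}^\infty\Lambda^{1-j}\bigl((1-\delta)^{-j-1}-1\bigr).
\]
The sum tends to $0$ as $\delta\to0$, so \eqref{eq2} holds if $\delta$ is small enough.
\end{proof}

With $C$ and $c_0$ as in Lemma~\ref{lem3}, we now set
\[
\Lambda=30C,\qquad\kappa=\frac{1}{6C^2},\qquad\varepsilon=\min\Bigl\{\frac{\kappa}{4},\frac{c_0}{36}\Bigr\},
\]
we fix $p$ such that \eqref{eq2} holds, and we write $\gamma=\gamma_p$. Let $T_1,T_2,\dotsc$ be copies of $T$, independent of each other and of the walk, and let $V_j=G_{T_1+\dots+T_j}$. This is the observed walk; its steps are independent with law $\gamma$.

By a ball $D=B(x,r)$ we mean a closed ball together with its centre $x$ and radius $r>0$, and we write $\lambda D=B(x,\lambda r)$. We define
\[
w(D)=1+\min\Bigl\{1,\frac{r}{\rho(x,y)}\Bigr\}\qquad\text{and}\qquad P_n(D)=\PP\bigl(V_j(y)\in D\text{ for some }0\leq j<n\bigr),
\]
so that $w(D)=2$ when $y\in D$.

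To bound $P_n(D)$ we must consider many balls at once. A \emph{tree of height $0$} is a single ball, which is both its root and its only leaf. A \emph{tree of height $k\geq1$} consists of a ball $D$, its root, and two trees of height $k-1$ whose roots $D_0$ and $D_1$ are contained in $D$ and satisfy $3D_0\cap3D_1=\varnothing$. Its leaves are the $2^k$ leaves of these two subtrees, and they all lie in $D$. Similarities map trees to trees. For a tree $\TT$, let $P_n(\TT)$ be the average of $P_n$ over the leaves.

\begin{lemma}\label{lem5}
If $\TT$ is a tree of height $k$ with root $D$, then, for $n=0,1,\dotsc$,
\[
P_n(\TT)\leq\tfrac12\bigl(\tfrac56\bigr)^kw(D).
\]
\end{lemma}
\begin{proof}
We use induction on $n$, and for each $n$ we use induction on $k$. Since $P_0=0$, we can assume that $n\geq1$.

Suppose first that $y\in D$. If $k=0$, then the bound is $1$. If $k\geq1$, then $y$ lies outside one of $3D_0$ and $3D_1$, so the average of $w(D_0)$ and $w(D_1)$ is at most $\tfrac12(2+\tfrac43)=\tfrac56w(D)$. The bound follows from the bounds for the two subtrees.

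Suppose now that $y\notin D$. Write $D=B(x,r)$, $u=\rho(x,y)>r$ and $v=\Lambda|x|$. For a similarity $f$, define
\[
\Phi(f)=2\bigl(\tfrac65\bigr)^kP_{n-1}(f^{-1}(\TT)).
\]
No leaf contains $y$, so, by conditioning on $V_1$, we see that the required bound is $\int\Phi\,d\gamma\leq w(D)$. The inductive hypothesis gives
\[
\Phi(f)\leq w(f^{-1}(D))=1+\min\Bigl\{1,\frac{r}{\rho(x,f(y))}\Bigr\}.
\]
If $\ell(f)\leq u/2$, then $r/\rho(x,f(y))\leq r/u+2\ell(f)/u$. It follows that $\Phi\leq w(D)+2\min\{1,\ell/u\}$ everywhere. If $\ell(f)\geq v$, then $\rho(x,f(y))\geq2u$, so
\begin{equation}\label{eq4}
\Phi(f)\leq w(D)-\frac{r}{2u}.
\end{equation}
Hence the function
\[
\Delta=w(D)+2\min\{1,\ell/u\}\mathbf{1}_{\{\ell<v\}}-\Phi
\]
is nonnegative. Let $I=\int\Delta\,d\gamma$. By \eqref{eq2}, it is enough to prove that
\begin{equation}\label{eq5}
I\geq2\varepsilon\,\gamma(\ell\geq v).
\end{equation}
If $r/u\geq\kappa$, then this follows from \eqref{eq4}, because $2\varepsilon\leq\kappa/2$.

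Suppose then that $r/u<\kappa$, and let $h\in H_x$. The balls $D$ and $h^{-1}(D)$ have radii at most $Cr$, and the distance between their centres is at least $u/C>6Cr$. Hence $3D$ and $3h^{-1}(D)$ are disjoint. Since $D\subset B(y,2u)$, both $D$ and $h^{-1}(D)$ lie in $D^+=B(y,3C|x|)$. Therefore $\TT$ and $h^{-1}(\TT)$ are the subtrees of a tree $\TT^+$ of height $k+1$ with root $D^+$.

If $\ell(f)\geq v$, then $w(f^{-1}(D^+))\leq1+3C/\Lambda=\tfrac{11}{10}$. Applying the inductive hypothesis for $n-1$ to $f^{-1}(\TT^+)$, we obtain
\[
\Phi(f)+\Phi(h\circ f)\leq2\cdot\tfrac56\cdot\tfrac{11}{10}=\tfrac{11}{6}.
\]
Since $\Delta\geq1-\Phi$, this gives
\[
\Delta(f)+\Delta(h\circ f)\geq\tfrac16\qquad\text{for }h\in H_x\text{ and }\ell(f)\geq v.
\]
We integrate this inequality with respect to $\mu\times\gamma$. The first term contributes at most $I$. The second contributes at most $2I$, because $\Delta\geq0$ and $\mu*\gamma\leq2\gamma$, by \eqref{eq1}. Thus $3I\geq\tfrac16c_0\,\gamma(\ell\geq v)$, which implies \eqref{eq5}.
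\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
If $R_n\to0$ almost surely, then Lemma~\ref{lem2} applies, and the limit does not depend on $y$ because $\rho(G_n(y),G_n(y'))=R_n\rho(y,y')\to0$.

Suppose that $\limsup R_n=\infty$ almost surely. For a ball $D$, let $Q(D)$ be the probability that $G_n(y)\in D$ for infinitely many $n$. Each positive integer appears among the sums $T_1+\dots+T_j$ with probability $p$, independently of the other integers and of the walk. So if $G_n(y)\in D$ infinitely often, then almost surely $V_j(y)\in D$ for some $j$. Lemma~\ref{lem5}, with $k=0$, now shows that $Q(D)\leq w(D)/2$. In particular, $Q(D)\leq\tfrac34$ if $y\notin2D$.

For an arbitrary ball $D$, the conditional probability of infinitely many visits to $D$, given $g_1,\dots,g_n$, is $Q(G_n^{-1}(D))$. Hence
\[
Q(D)=\EE\,Q(G_n^{-1}(D))\leq\tfrac34+\PP(G_n(y)\in2D).
\]
The infimum over $n$ of the last term is $0$, by the first assertion of Lemma~\ref{lem4}. Therefore $Q\leq\tfrac34$ on all balls. By L\'evy's zero--one law, $Q(G_n^{-1}(D))\to1$ almost surely on the event that $D$ is visited infinitely often, so this event has probability $0$. Taking $D=B(y,m)$, for $m=1,2,\dotsc$, we conclude that $G_n(y)\to\infty$ almost surely.
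\end{proof}

\section{Random walks on focal groups}

Let $X$ be as in Theorem~\ref{thm3}, let $\Gamma$ be the closed group generated by the support of $\mu$, let $\omega$ be its fixed point, and let $Y=\partial X\setminus\{\omega\}$. Choose a Busemann function $\mathfrak{b}$ at $\omega$, and let $(\cdot|\cdot)_{\mathfrak b}$ be the Gromov product $\tfrac12(\mathfrak b(x)+\mathfrak b(x')-d(x,x'))$, extended to $Y$. We need two standard facts.

First, for small $\lambda>0$ there is a metric $\rho_0$ on $Y$ that is comparable to $e^{-\lambda(\cdot|\cdot)_{\mathfrak b}}$. It induces the usual topology, and a set is bounded precisely when it does not accumulate at $\omega$ \cite[Chapter~3]{BuSc2007}. As $\partial X$ is compact, $\rho_0$ is proper. Second, because $X$ is proper, there is a continuous homomorphism $\beta\colon\Gamma\longrightarrow\mathbb{R}$, the Busemann character, such that $\mathfrak b(x)-\mathfrak b(g(x))-\beta(g)$ is bounded on $\Gamma\times X$, and $\beta(g)\neq0$ precisely when $g$ is loxodromic \cite[Section~3]{CaCoMoTe2015}.

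\begin{proof}[Proof of Theorem~\ref{thm3}]
These facts show that $e^{-\lambda\beta(g)}\rho_0(g(y),g(y'))$ is comparable to $\rho_0(y,y')$, with constants independent of $g\in\Gamma$. Hence
\[
\rho(y,y')=\sup_{g\in\Gamma}e^{-\lambda\beta(g)}\rho_0(g(y),g(y'))
\]
is a metric comparable to $\rho_0$, and each $g\in\Gamma$ is a similarity of $(Y,\rho)$ with $r(g)=e^{\lambda\beta(g)}$. If $r(g_1)=1$ almost surely, then $\beta$ vanishes on $\Gamma$, and if a point of $Y$ is almost surely fixed by $g_1$, then it is fixed by $\Gamma$. Neither can happen, because $\Gamma$ is focal.

The set $Y$ contains a fixed point of a loxodromic element, and this point is moved by $\Gamma$, so we can choose distinct points $y,y'\in Y$. By Theorem~\ref{thm4}, almost surely $G_n(y)$ and $G_n(y')$ converge to the same point $\xi\in\partial X$. If $L$ is a geodesic from $y$ to $y'$, then the geodesics $G_n(L)$ therefore converge uniformly to $\xi$. The distance from $G_n(o)$ to $G_n(L)$ is constant, so $G_n(o)\to\xi$.
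\end{proof}

\section{Proof of the first part of Theorem~\ref{thm1}}\label{sec4}

The divergent cases depend on the recurrence of random motions of the plane. This is classical (see \cite{GuKeRo1977}); we prove the version we need by the method of Chung and Ornstein \cite{ChOr1962}.

\begin{lemma}\label{lem6}
Let $g_n(z)=A_nz+B_n$ be independent and identically distributed, where $|A_1|=1$, $A_1$ is not almost surely $1$, and $B_1$ is bounded. Then, for each $z\in\CC$, almost surely $G_n(z)$ does not tend to $\infty$.
\end{lemma}
\begin{proof}
Since $\EE A_1\neq1$, we can conjugate by a translation to arrange that $\EE B_1=0$. The maps are isometries, so it suffices to take $z=0$. Let $\Pi_k=A_1A_2\dotsb A_k$. Then $M_n=G_n(0)=\sum_{k\leq n}\Pi_{k-1}B_k$ is a martingale with bounded increments, and the conditional covariance of its $k$th increment is a real-linear function of $\EE|B_1|^2$ and $\Pi_{k-1}^2\EE B_1^2$.

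The averages $n^{-1}\sum_{k<n}\Pi_k^2$ converge in probability to a constant. Indeed, let $m=\EE A_1^2$. If $m=1$, then the averages equal $1$, and if $m\neq1$, then they tend to $0$, because $\Pi_n^2+(1-m)\sum_{k<n}\Pi_k^2$ is a martingale with bounded increments. By the martingale central limit theorem \cite[Corollary~3.1]{HaHe1980}, $M_n/\sqrt n$ converges in law to a centred, possibly degenerate, Gaussian variable $W$. There is a constant $c_1>0$ with $\PP(|W|<t^{-1/2})\geq c_1/t$ for $t\geq1$, so Fatou's lemma gives
\begin{equation}\label{eq6}
\liminf_{R\to\infty}\frac{1}{R^2}\sum_n\PP(|M_n|\leq R)\geq\int_1^\infty\PP(|W|<t^{-1/2})\,dt=\infty.
\end{equation}

Suppose that $M_n\to\infty$ with positive probability. Then, for some $k$, there is a positive probability that $|M_n|>2$ for all $n\geq k$. Since the maps $G_n$ are isometries, Lemma~\ref{lem1} gives a uniform bound for the expected number of visits of $M_n$ to a disc of radius $1$. Hence $\sum_n\PP(|M_n|\leq R)=O(R^2)$, contrary to \eqref{eq6}.
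\end{proof}

We also need a change of variable. Suppose that $s_1$ almost surely fixes a point $\zeta$. Then $\zeta$ is neither $0$ nor $\infty$, because $s_1(\infty)=0$, and $a=\zeta(b+\zeta)$. The map $\psi(z)=\zeta/(\zeta-z)$ satisfies
\begin{equation}\label{eq7}
\psi\circ s_n\circ\psi^{-1}(z)=A_nz+1,\qquad\text{where }A_n=-\frac{b_n+\zeta}{\zeta},
\end{equation}
and therefore
\begin{equation}\label{eq8}
\psi(S_n(0))=1+A_1+A_1A_2+\dots+A_1A_2\dotsb A_n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
Let $\chi$ be the spherical metric. If infinitely many of the maps $S_n$ lie in one compact set of M\"obius transformations, then $\chi(S_n(0),S_n(\infty))$ does not tend to $0$, so the continued fraction diverges.

In case (a), the sequence $S_n(0)$ alternates between $\infty$ and $0$.

For case (b), recall that $s(z)=a/(b+z)$ acts on the upper half-space $\CC\times(0,\infty)$ by
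\[
(\zeta,t)\longmapsto\frac{\bigl(a\,\overline{(b+\zeta)},\ |a|t\bigr)}{|b+\zeta|^2+t^2}.
\]
If $s$ fixes a point $(0,t)$, then $b=0$. For $\zeta\neq0$, it fixes $(\zeta,t)$ if and only if
\begin{equation}\label{eq9}
|b+\zeta|=|\zeta|\quad\text{and}\quad a=\bigl(1+t^2/|\zeta|^2\bigr)\zeta(b+\zeta).
\end{equation}
So if $c>1$, then all the maps $S_n$ lie in the stabiliser of a point of the upper half-space, which is compact. If $c=1$, then \eqref{eq7} holds, with $|A_1|=1$ and $A_1$ not almost surely $1$. The sums \eqref{eq8} have no finite limit, because their terms have modulus $1$, and by Lemma~\ref{lem6} they almost surely do not tend to $\infty$.

In case (c), let $x$ and $x'$ be the roots of $z^2+\beta z+\alpha$. If $x=x'$, then we are in case (b), with $\zeta=x$ and $c=1$. Otherwise, $-\alpha/(\beta+z)$ fixes $x$ and $x'$, and $\alpha/z$ interchanges them. After a conjugation that sends $x$ and $x'$ to $0$ and $\infty$, these maps become $\lambda_1z$ and $\lambda_2/z$, and $S_n$ becomes $\sigma_nz^{\pm1}$, for nonzero numbers $\lambda_1$, $\lambda_2$ and $\sigma_n$. The two maps act on $\log|z|$ as a translation and a reflection of $\mathbb{R}$. By Lemma~\ref{lem6}, almost surely $\log|\sigma_n|$ has a bounded subsequence, and the corresponding maps $S_n$ lie in a compact set.
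\end{proof}

\section{Proof of the second part of Theorem~\ref{thm1}}

It remains to combine Theorem~\ref{thm4} with the irreducible case. That case is known \cite{Pe2024}, but we give a short proof to keep the paper self-contained. It applies an averaging argument of the kind introduced by Powers \cite{Po1975} to a M\"obius invariant norm; the Dirichlet norm plays a similar role in \cite{DiKaWu2019}.

In this section a disc is a closed spherical disc. For a Borel function $F\colon\CC_\infty^2\longrightarrow[0,\infty]$, let
\[
\|F\|=\sup\Bigl(\sum_jF(z_j,w_j)^2\Bigr)^{1/2},
\]
where the supremum is over all finite families of pairwise disjoint discs $B_j$ and all points $z_j,w_j\in B_j$. Then $\sup F\leq\|F\|$, and a comparison of areas shows that $\|\chi\|<\infty$. For a M\"obius transformation $s$, we write $F^s(z,w)=F(s(z),s(w))$. Since $s$ maps discs to discs, $\|F^s\|=\|F\|$.

\begin{lemma}\label{lem7}
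Let $D_1,\dots,D_m$ be disjoint discs, and let $E_1,\dots,E_m$ be discs of radius $\delta<1$ whose centres are more than $4\delta$ apart. Suppose that each M\"obius transformation $f_i$ maps the complement of $E_i$ into $D_i$. Then
\[
\|F^{f_1}+\dots+F^{f_m}\|\leq11\sqrt m\,\|F\|.
\]
\end{lemma}
\begin{proof}
Assume that $\|F\|=1$, choose $B_j$, $z_j$ and $w_j$ as in the definition of the norm, and let $F_{ij}=F^{f_i}(z_j,w_j)$. We divide the pairs $(i,j)$ into three classes, and for each class we estimate $N=\sum_j(\sum_iF_{ij})^2$, with the sums restricted to that class.

The first class consists of the pairs for which $B_j$ does not meet $E_i$. The corresponding discs $f_i(B_j)$ are all disjoint, so $\sum F_{ij}^2\leq1$ and $N\leq m$.

The second class consists of the pairs for which $B_j$ meets $E_i$ and none of the other discs $E_{i'}$. There is at most one such $i$ for each $j$, so $N\leq\sum_i\|F^{f_i}\|^2=m$.

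For the remaining pairs, $B_j$ has radius at least $\delta$, so it contains a disc of radius $\delta$ lying within $3\delta$ of the centre of $E_i$. Comparing areas, we see that each $i$ occurs in at most $9$ such pairs. Suppose that $j$ occurs in $n_j$ of them. At most two of the discs $E_i$ contain $z_j$ or $w_j$, and for the other indices $i$ both $f_i(z_j)$ and $f_i(w_j)$ lie in $D_i$. Hence $\sum_iF_{ij}\leq2+\sqrt{n_j}\leq3\sqrt{n_j}$ when $n_j\geq1$, and $N\leq9\sum_jn_j\leq81m$.

The result follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem8}
Let $\mu$ be a probability measure on the M\"obius group, and let $\Sigma$ be the semigroup generated by its support. Suppose that $\Sigma$ is not relatively compact and preserves no nonempty finite subset of $\CC_\infty$. Then $\sum_n\EE\,\chi(G_n(z),G_n(w))<\infty$ for all $z,w\in\CC_\infty$.
\end{lemma}
\begin{proof}
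Since $\Sigma$ is not relatively compact, there are points $x$ and $x'$ and a sequence $t_n\in\Sigma$ that converges to $x$ locally uniformly on $\CC_\infty\setminus\{x'\}$. The sets $\{f(x):f\in\Sigma\}$ and $\{f^{-1}(x'):f\in\Sigma\}$ are infinite, for otherwise $\Sigma$ would preserve them. Let $m=144$, and choose $u_i,v_i\in\Sigma$, for $i=1,\dots,m$, such that the points $u_i(x)$ are distinct and the points $v_i^{-1}(x')$ are distinct. Choose discs $D_i$ and $E_i$, as in Lemma~\ref{lem7}, centred at $u_i(x)$ and $v_i^{-1}(x')$, respectively. Let $\Omega_i$ be the open set of M\"obius transformations that map the closure of the complement of $E_i$ into the interior of $D_i$. It contains $u_i\circ t_n\circ v_i$ for large $n$.

Let $\nu=\sum_{n\geq1}2^{-n}\mu^{*n}$, whose support contains $\Sigma$, and define $PF=\int F^s\,d\nu(s)$. Let $\nu_i$ be the normalised restriction of $\nu$ to $\Omega_i$, and let $\eta=\min_i\nu(\Omega_i)>0$. Then $\nu\geq(\eta/m)\sum_i\nu_i$, so Lemma~\ref{lem7} and Minkowski's inequality give
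\[
\|PF\|\leq\bigl(\tfrac{11}{12}\eta+1-\eta\bigr)\|F\|.
\]
Hence $\sum_j\|P^j\chi\|<\infty$. This proves the lemma, because $\sum_{j\geq1}\nu^{*j}=\tfrac12\sum_{n\geq1}\mu^{*n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
Suppose that none of (a), (b) and (c) holds. Let $\mu$ be the law of $s_1$, and let $\Sigma$ be the semigroup generated by its support. If $\Sigma$ were relatively compact, then its closure would be a compact group, which fixes a point of the upper half-space; by the calculation leading to \eqref{eq9}, either (a) or (b) would hold. So $\Sigma$ is not relatively compact. In particular, it preserves no finite set with three or more points.

If $\Sigma$ preserves no nonempty finite set, then we apply Lemma~\ref{lem8} with $z=0$ and $w=\infty$. Almost surely $\sum_n\chi(S_n(0),S_{n-1}(0))<\infty$, so the continued fraction converges.

Suppose next that $\Sigma$ preserves a pair $\{x,x'\}$ but has no fixed point. If the pair contains $0$ or $\infty$, then it equals $\{0,\infty\}$, because $s_1(\infty)=0$, and then (a) holds. Otherwise, the map $a/(b+z)$ interchanges $x$ and $x'$ only when $(a,b)=(xx',0)$, and it fixes both only when $(a,b)=(-xx',-x-x')$. The first of these values has positive probability, so (a) or (c) holds. This case therefore does not arise.

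Suppose finally that $\Sigma$ fixes a point $\zeta$, so that \eqref{eq7} and \eqref{eq8} hold. If $|A_1|=1$ almost surely, then $A_1=1$ almost surely, since (b) fails, and the sums \eqref{eq8} tend to $\infty$. If $A_1$ is a constant of modulus other than $1$, then they are partial sums of a geometric series, and they converge in $\CC_\infty$. In the remaining case, $A_1$ is not almost surely constant and $|A_1|$ is not almost surely $1$. Then no point of $\CC$ is almost surely fixed by $A_1z+1$, and Theorem~\ref{thm4}, with $Y=\CC$ and $y=1$, shows that the sums \eqref{eq8} converge almost surely in $\CC_\infty$. In each case $S_n(0)$ converges almost surely.
\end{proof}

\end{document}
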